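\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{set}[thm]{Setting}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title[The local-global principle around all fibers]{The Local-Global Principle around All Fibers of a Relative Analytic Curve}
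\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mehmeti proved a local-global principle around the fiber of a relative Berkovich curve over a point whose local ring is a field. We determine what happens around the other fibers. For relative meromorphic functions, the principle holds around every fiber and over every good base. For all meromorphic functions, in characteristic zero, it holds outside a nowhere dense Zariski closed subset of the base. Any point whose local ring is not a field is exceptional for some quadric. We also prove the principle with respect to completions for function fields of curves over Henselian valued fields of any rank and characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Harbater, Hartmann and Krashen \cite{HHK} used patching to prove a local-global principle over function fields of curves over complete discretely valued fields. It concerns a variety $H$ on which a connected rational linear algebraic group $G$ acts \emph{strongly transitively}: for every field extension $L$, the set $H(L)$ is empty or is a single $G(L)$-orbit. Smooth quadrics of positive dimension are the main example. Mehmeti extended the principle to all complete ultrametric base fields in \cite{Meh1}.

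In \cite{Meh2} she considered a proper flat relative curve $C\to S$ of Berkovich spaces over a complete non-trivially valued field $k$. For $x\in S$, let $C_x$ be the fiber and $F_x$ the ring of germs of meromorphic functions along $C_x$. Her main result \cite[Theorem 7.10]{Meh2} is the equivalence
\begin{equation}\tag{LG}\label{LG}
H(F_x)\neq\emptyset\iff H(\M_{C,u})\neq\emptyset\ \text{ for all } u\in C_x,
\end{equation}
together with a version for completions when $\operatorname{char}k=0$ or $H$ is smooth. She assumes that $S$ is normal, that $\dim S<\dim_{\mathbb Q}(\mathbb R_{>0}/|k^\times|)\otimes\mathbb Q$, that $C\to S$ is algebraic with normal irreducible fibers near $x$, and that \emph{$\cO_x$ is a field}. The last hypothesis excludes all rigid points of a base of positive dimension. It is singled out in the introduction of \cite{Meh2} as what prevents a result for all fibers.

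\subsection*{Overview and main results}
This paper has two aims:
\begin{enumerate}
\item to treat all fibers, and to remove the other hypotheses just listed;
\item to prove the principle for completions over every Henselian valued field.
\end{enumerate}

For $u\in C_x$, let $\M_{C/S,u}\subseteq\M_{C,u}$ be the ring of \emph{relative} meromorphic germs. These are the fractions whose denominator restricts to a non-zero-divisor on the fiber. Let $A_x\subseteq F_x$ consist of the functions that lie in $\M_{C/S,u}$ for all $u\in C_x$. If $\cO_x$ is a field, then $\M_{C/S,u}=\M_{C,u}$ and $A_x=F_x$. Over a ring, the role of $(G,H)$ is played by an \emph{admissible pair}: a smooth rational group scheme acting strongly transitively on a smooth scheme (Definition \ref{adm}).

\begin{thm*}[Theorem \ref{main}]
Let $k$ be a complete ultrametric field, $S$ a good $k$-analytic space, and $C\to S$ a proper flat morphism. Let $x\in S$ be any point whose fiber is a curve without embedded points. For every admissible pair $(G,H)$ over $A_x$,
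$$H(A_x)\neq\emptyset\iff H(\M_{C/S,u})\neq\emptyset\ \text{ for all } u\in C_x.$$
\end{thm*}

When $\cO_x$ is a field, this gives \eqref{LG} without the assumptions on dimension and algebraicity (Remark \ref{recover}). The next result describes the range of \eqref{LG} itself.

\begin{thm*}[Theorems \ref{generic} and \ref{counter}]
Let $k$ be non-trivially valued and $S$ a connected normal $k$-affinoid space. Let $C\to S$ be a smooth projective curve with geometrically connected fibers.
\begin{enumerate}
\item Suppose $\operatorname{char}k=0$. Let a connected rational linear algebraic group act strongly transitively on a variety $H$ over $\M(C)$. Then \eqref{LG} holds for all $x$ outside a nowhere dense Zariski closed subset of $S$.
\item In any characteristic, if $\cO_x$ is not a field, then \eqref{LG} fails for some smooth quadric surface over $F_x$.
\end{enumerate}
\end{thm*}

Thus \eqref{LG} holds at $x$ for all $(G,H)$ \emph{if and only if} $\cO_x$ is a field. In characteristic $p>2$, Corollary \ref{quad} gives \eqref{LG} for quadrics at regular points of good reduction. We do not prove part (1) for general $H$ in positive characteristic.

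\begin{thm*}[Theorem \ref{hens}]
Let $K$ be a field with a non-trivial Henselian valuation $v$ of arbitrary rank, and $F/K$ a function field in one variable. Let $V(F)$ be the set of non-trivial valuations of $F$ that extend $v$ or are trivial on $K$. If a connected rational linear algebraic group acts strongly transitively on an $F$-variety $H$, then
$$H(F)\neq\emptyset\iff H(F_w)\neq\emptyset\ \text{ for all } w\in V(F),$$
where $F_w$ is the completion. If $v$ has rank one, the $w$ of rank one suffice.
\end{thm*}

Neither the curve nor $H$ is assumed smooth, and $\widehat K/K$ may be inseparable. This contains \cite[Theorems 7.10(2) and 7.13]{Meh2}. It also applies to $F_x$ when $\cO_x$ is a discrete valuation ring. When $\dim\cO_x=2$, local points at all valuations of $F_x$ need not give a global point (Proposition \ref{allval}).

The proofs rest on a patching theorem over Henselian local rings of any dimension (Theorem \ref{patch}). Its factorization step, and the use of approximation to leave the complete case, follow \cite{HHK}. We also use the main theorem of \cite{Meh1}.

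The closest other results are the following. For quadratic forms, the principle of \cite{Meh1} was extended to Henselian fields of rank one in \cite[Theorem 4.4]{BDGMZ}. Reductions on the rank of a valuation are used there and in \cite{BDM}. Over a Henselian local ring, Gille, Parimala and Suresh \cite{GPS} and Bruneaux and Scavia \cite{BS} treat torsors under reductive groups defined on a whole smooth projective curve. The latter authors also lift sections of separably rationally connected fibrations whose total space is smooth and projective over the base \cite[Theorem 1.5]{BS}. That result could replace Theorem \ref{patch} in the proof of Theorem \ref{generic}. Theorem \ref{patch} requires a rational group, but it allows singular curves, non-reductive groups, and arbitrary degeneration of $H$ away from the generic points of the closed fiber.

\subsection*{Organization of the manuscript}
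Section \ref{s1} contains the patching theorem, and Section \ref{s2} applies it to Henselian fields. In Section \ref{s3} we show that a proper flat relative curve is algebraic near a fiber, and we describe its relative meromorphic functions. The analytic local-global principles are proved in Section \ref{s4}. Section \ref{s5} gives the counterexamples.

\section*{Preliminaries}
A variety is a separated scheme of finite type over a field. A curve is non-empty and of pure dimension one. We use the following known facts.

\smallskip
(P1) \emph{Local rings.} The local ring $\cO_x$ of a good analytic space is Noetherian, Henselian and excellent. Its residue field $\kappa(x)$ is a Henselian valued field with completion $\cH(x)$. See \cite[2.1.4, 2.1.5, 2.3.3, 2.4.3]{Ber93} and \cite[Th\'eor\`eme 2.13]{Duc09}.

\smallskip
(P2) \emph{Finiteness.} Let $Y\to S$ be a morphism of good spaces, boundaryless at a point $y$ over $x$. If $y$ is isolated in its fiber, the morphism is finite between suitable open neighborhoods of $y$ and $x$ \cite[Corollary 3.1.10]{Ber93}. For a finite morphism $Y\to Z$ of affinoid spaces, $\cO(Y)\otimes_{\cO(Z)}\cO_x=\prod_{y\mapsto x}\cO_y$ \cite[Lemma 2.1.6]{Ber93}.

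\smallskip
(P3) \emph{Fibers.} If $Y\to S$ is boundaryless at $y$, then $\cO_{Y,y}/\fm_x\cO_{Y,y}\to\cO_{Y_x,y}$ is faithfully flat. This is \cite[Theorem 6.3.3]{Duc18}, applied over the germ of closed subspace defined by $\fm_x$.

\smallskip
(P4) \emph{Henselian fields.} Let $L$ have a non-trivial Henselian valuation and let $Y$ be a smooth $L$-variety. Then $Y(L)$ is dense in $Y(\widehat L)$, and $U(L)$ is dense in $Y(L)$ for every dense Zariski open $U$. Both statements follow from Hensel's lemma in \'etale coordinates.

\smallskip
(P5) \emph{The complete case} \cite[Corollary 3.18]{Meh1}. Let $K$ be complete for a valuation of rank one, and $F/K$ a function field in one variable. Let a connected rational linear algebraic group act strongly transitively on a smooth $F$-variety $H$. If $H(F_w)\neq\emptyset$ for all $w\in V(F)$ of rank one, then $H(F)\neq\emptyset$.

\section{Patching}\label{s1}

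\subsection{Admissible pairs}

\begin{defn}\label{adm}
An \emph{admissible pair} $(G,H)$ over a Noetherian scheme consists of:
\begin{enumerate}
\item[(a)] a smooth affine group scheme $G$ with connected fibers, such that an open neighborhood $\Omega$ of the unit section is isomorphic to an open subscheme of $\Aff^n$;
\item[(b)] a smooth quasi-projective scheme $H$ with an action of $G$ that is strongly transitive on each fiber.
\end{enumerate}
We identify $\Omega$ with its image in $\Aff^n$, the unit section being $0$.
\end{defn}

\begin{lm}\label{pairs}
\begin{enumerate}
\item Let $F$ be an infinite field. Let a connected rational linear algebraic group $G$ act strongly transitively on an $F$-variety $H$. If $H$ has a point over a separable extension of $F$, then $(G,H_{\mathrm{red}})$ is admissible.
\item If $(G,H)$ is admissible and $B$ is a Henselian local ring over the base, then any two points of $H(B)$ are conjugate under $G(B)$.
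\item An admissible pair over a field descends to a finitely generated subfield. An admissible pair over the function field of an integral Noetherian scheme extends to a dense open subscheme.
\item Weil restriction along a finite field extension preserves admissibility.
\end{enumerate}
\end{lm}

\begin{proof}
Suppose first that $H$ is smooth over a field and has a rational point. By strong transitivity over the function field of $H$, the orbit map $G\to H$ has a rational section. Its differential is then surjective somewhere, hence everywhere. So the orbit map is smooth.

(1) The group $G$ is smooth, so it acts on $H_{\mathrm{red}}$, and we may assume $H$ reduced. Let $L/F$ be separable with $H(L)\neq\emptyset$. The orbit map $G_L\to H_L$ is surjective with reduced target, so it is schematically dominant. This persists under field extension. Hence $H$ is geometrically reduced, and it is smooth by transitivity. Geometrically it is a quotient of $G$, so it is quasi-projective. As $F$ is infinite, a rational chart of $G$ can be translated so as to contain $1$.

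(2) By the first paragraph and the fiberwise criterion, the map $G\times H\to H\times H$, $(g,h)\mapsto(gh,h)$, is smooth. It is surjective on points with values in a field, hence on $B$-points.

(3) By Noetherian induction, strong transitivity means that $G\times H\to H\times H$ has sections over the pieces of a finite partition into reduced locally closed subschemes. So admissibility is witnessed by data of finite presentation.

(4) Weil restriction preserves smoothness, quasi-projectivity, affine spaces and open immersions. It also preserves smooth connected affine groups \cite[A.5]{CGP}. Strong transitivity follows from (2) for Artinian rings.
\end{proof}

\subsection{Factorization}

\begin{nota}\label{rings}
Let $(R,\fm)$ be a complete Noetherian local ring, and $R\langle T\rangle$ the $\fm$-adic completion of $R[T]$. Let $B$, $B_1$, $B_2$ be the localizations of $R[T]$, $R\langle T\rangle$, $R[[T^{-1}]]$ at the prime ideals generated by $\fm$. The completion of $B_2$ is
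$$B_0=\varprojlim_i\,(R/\fm^i)((T^{-1}))=\Big\{\sum_{j\in\mathbb Z}a_jT^j : a_j\in R,\ a_j\to0\text{ as }j\to+\infty\Big\}.$$
The maps from $B,B_1,B_2$ to $B_0$ are injective modulo each $\fm^i$, hence injective. For a finite free $B$-algebra $A$, put $A_i=A\otimes_BB_i$ for $i=0,1,2$. These rings are semilocal, $\fm A_i$ lies in the Jacobson radical, and $A_2/\fm A_2=A_0/\fm A_0$.
\end{nota}

\begin{lm}\label{factor}
\begin{enumerate}
\item $A_1\cap A_2=A$ inside $A_0$.
\item Let $G$ be an $A$-group satisfying Definition \ref{adm}(a). Every $g\in G(A_0)$ is a product $g_1g_2$ with $g_i\in G(A_i)$ and $g_1\equiv1\bmod\fm$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) We may assume $A=B$. By Weierstrass preparation, an element of $R\langle T\rangle$ (resp.\ $R[[T^{-1}]]$) that is non-zero modulo $\fm$ divides a monic polynomial in $T$ (resp.\ $T^{-1}$). Given $b\in B_1\cap B_2$, there are therefore $p\in R[T]\setminus\fm R[T]$ and $N\geq0$ with
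$$pb\in R\langle T\rangle\cap T^NR[[T^{-1}]]\subseteq R[T].$$

(2) The residue fields of $A_0$ are infinite and the fibers of $G$ are irreducible. So $\Omega\cap g\Omega^{-1}$ has a point over each residue field, and $g$ is a product of two elements of $\Omega(A_0)$. Their reductions modulo $\fm$ lift to $\Omega(A_2)$. Multiplying $g$ on the right by an element of $G(A_2)$, we may assume $g\equiv1\bmod\fm$.

The chart $\Omega$ identifies the kernel of $G(A_i)\to G(A_i/\fm A_i)$ with $(\fm A_i)^n$. Write $*$ for the group law in these coordinates. Since $y*0=0*y=y$, we have
\begin{equation}\label{law}
(y+y')*(z+z')\equiv y*z+y'+z'\pmod{\fm^{j+1}}
\end{equation}
for $y,z\in(\fm A_0)^n$ and $y',z'\in(\fm^jA_0)^n$, $j\geq1$.

Fix a $B$-basis of $A$. Let $M_1\subseteq A_1$ be its $R\langle T\rangle$-span and $M_2\subseteq A_2$ its $R[[T^{-1}]]$-span. Both are $\fm$-adically complete, and $M_1+M_2=A_0$. Start with $y=z=0$. If $g-y*z\in(\fm^jA_0)^n$, write it as $y'+z'$ with $y'\in(\fm^jM_1)^n$ and $z'\in(\fm^jM_2)^n$. Replace $(y,z)$ by $(y+y',z+z')$. By \eqref{law}, the error now lies in $(\fm^{j+1}A_0)^n$. The limits of $y$ and $z$ are the required $g_1$ and $g_2$.
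\end{proof}

\subsection{Patching over a Henselian local ring}

\begin{set}\label{setR}
Let $(R,\fm)$ be an excellent Henselian local ring with residue field $\kappa$. Let $\cC$ be a projective flat $R$-scheme whose closed fiber $\cC_\kappa$ is a curve without embedded points. Let $A$ be the semilocal ring of $\cC$ at the generic points of $\cC_\kappa$. For a closed point $P\in\cC_\kappa$, let $A_P$ be the localization of $\widehat\cO_{\cC,P}$ at the elements that are non-zero-divisors modulo $\fm$. By prime avoidance, $\Spec A_P\to\cC$ factors through $\Spec A$.
\end{set}

\begin{thm}\label{patch}
Let $(G,H)$ be an admissible pair over $A$. Suppose that $H(\kappa(\xi))\neq\emptyset$ for each generic point $\xi$ of $\cC_\kappa$, and that $H(A_P)\neq\emptyset$ for each closed point $P$. Then $H(A)\neq\emptyset$.
\end{thm}

\begin{proof}
\emph{(a) Reduction to complete $R$.} The hypotheses are unchanged by base change to $\widehat R$. Extend $H$ to a scheme of finite type over an open subset of $\cC$. The conclusion over $\widehat R$ gives a section over an open subset of $\cC_{\widehat R}$ containing all the $\xi$. This open subset and this section descend to a finitely generated $R$-algebra $R'\subseteq\widehat R$. By Artin--Popescu approximation \cite[Tag 07QY]{Stacks}, there is an $R$-homomorphism $R'\to R$ congruent to the inclusion modulo $\fm$. Pulling back along it gives a point of $H(A)$. From now on $R$ is complete.

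\emph{(b) A map to the line.} By smoothness, the given points over the fields $\kappa(\xi)$ lift to $h_0\in H(A/\fm A)$. Choose an affine open $H'\subseteq H$ containing the image of $h_0$. There is an affine open $U\subseteq\cC$, containing all the $\xi$, such that $H'$ extends to a smooth affine $U$-scheme $\fH$ and $h_0$ extends to a section over $U_\kappa$.

Choose a section $s_0$ of an ample line bundle on $\cC$ that vanishes on the finite set $\cC_\kappa\setminus U_\kappa$ and at no $\xi$. After replacing $s_0$ by a power, there is a second section $s_1$ having no common zero with it. The function $T=s_1/s_0$ defines a finite morphism $f\colon\cC\to\PP^1_R$ with $f^{-1}(\Aff^1_\kappa)\subseteq U_\kappa$. It is flat, because $\cC$ is $R$-flat and $\cC_\kappa$ is Cohen--Macaulay. Thus $A$ is finite free over $B$, and Notation \ref{rings} applies.

\emph{(c) The local points.} The ring $\cO(f^{-1}\Aff^1_R)\otimes_{R[T]}R\langle T\rangle$ is $\fm$-adically complete, and its spectrum maps into $U$. As $\fH$ is smooth and affine, $h_0$ lifts to this ring. We get $h_1\in H(A_1)$ reducing to $h_0$.

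The ring $A_2$ is a localization of $\prod_{f(P)=\infty}\widehat\cO_{\cC,P}$. A non-zero-divisor modulo $\fm$ in this product becomes a unit in the Artinian ring $A_2/\fm A_2$, hence in $A_2$. So $\prod_{f(P)=\infty}A_P$ maps to $A_2$, and there is a point $h_2\in H(A_2)$.

\emph{(d) Gluing.} The ring $A_0$ is a product of complete local rings. By Lemma \ref{pairs}(2), $h_1=gh_2$ for some $g\in G(A_0)$. Write $g=g_1g_2$ as in Lemma \ref{factor}. Then $g_1^{-1}h_1\in H(A_1)$ and $g_2h_2\in H(A_2)$ agree in $H(A_0)$. Both reduce to $h_0$, so both lie in the affine scheme $H'$. Their coordinates belong to $A_1\cap A_2=A$.
\end{proof}

\section{Curves over Henselian fields}\label{s2}

We need to descend rational sections along field extensions that may be inseparable. The next lemma does this by producing a \emph{smooth} space of parameters.

\begin{lm}\label{smoothing}
Let $K_0$ be a field and $(G,H)$ an admissible pair over $K_0(T)$. Let $\fH\to U$ be a smooth model of $H$ over a dense open $U\subseteq\Aff^1_{K_0}$. Let $E/K_0$ be a field extension with $H(E(T))\neq\emptyset$. Suppose that each closed point $P$ of $\PP^1_E$ satisfies one of the following:
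\begin{enumerate}
\item[(i)] $P$ lies over a closed point $P_0$ of $\PP^1_{K_0}$, and $H$ has a point over the completion of $K_0(T)$ at $P_0$;
\item[(ii)] $P\in U_E$, and the fiber of $\fH_E$ at $P$ has a rational point.
\end{enumerate}
Then there is a smooth $K_0$-variety $Y$ with $Y(E)\neq\emptyset$, such that $H(L(T))\neq\emptyset$ for every field $L\supseteq K_0$ with $Y(L)\neq\emptyset$.
\end{lm}

\begin{proof}
A point of $H(E(T))$ is a section of $\fH_E$ outside a finite set $\Sigma$ of closed points of $\PP^1_E$. Choose a finitely generated subextension $\kappa/K_0$ of $E$ over which this section, each point of $\Sigma$, and the points given by (ii) above $\Sigma$ are defined. The hypotheses then hold with $\kappa$ in place of $E$, since the section provides (ii) outside $\Sigma$.

Let $R$ be the Henselization of an affine space $\Aff^e_{K_0}$ at a point with residue field $\kappa$. We apply Theorem \ref{patch} to $\PP^1_R$. Here $A$ is the localization of $R[T]$ at $\fm R[T]$, and it contains $K_0(T)$. In case (i), the completion of $K_0(T)$ at $P_0$ maps to $A_P$. In case (ii), Hensel's lemma gives a point of $\fH$ over $\widehat\cO_{\PP^1_R,P}$. Hence $H(A)\neq\emptyset$.

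Such a point comes from $\fH(\cO(Y)[T,1/p])$, where $Y$ is an affine \'etale neighborhood of the chosen point of $\Aff^e_{K_0}$ and $p\in\cO(Y)[T]$ has an invertible coefficient. It can be specialized at any point of $Y$.
\end{proof}

\begin{thm}\label{hens}
Let $K$ be a field with a non-trivial Henselian valuation $v$, and $F/K$ a function field in one variable. Let a connected rational linear algebraic group $G$ act strongly transitively on an $F$-variety $H$. If $H(F_w)\neq\emptyset$ for all $w\in V(F)$, then $H(F)\neq\emptyset$. If $v$ has rank one, the $w$ of rank one suffice.
\end{thm}

\begin{proof}
By excellence, the completion of $F$ at a non-trivial valuation that is trivial on $K$ is separable over $F$. By Lemma \ref{pairs}(1), we may assume $(G,H)$ admissible. Write $F$ as a finite extension of $K(T)$. For $w\in V(K(T))$, the residue fields of the Artinian ring $F\otimes_{K(T)}K(T)_w$ are completions of $F$ at extensions of $w$. As $H$ is smooth, it has a point over this ring. By Lemma \ref{pairs}(4), we may therefore assume $F=K(T)$. Fix a smooth model $\fH\to U$ of $H$, with $U\subseteq\Aff^1_K$.

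\emph{(a) Suppose $v$ has rank one.} We apply Lemma \ref{smoothing} with $K_0=K$ and $E=\widehat K$. Let $P$ be a closed point of $\PP^1_E$. If it lies over a closed point of $\PP^1_K$, then (i) holds. Otherwise $F$ embeds into the complete field $E(P)$. This field then contains $F_w$ for some $w\in V(F)$ of rank one, so (ii) holds.

In both cases $H$ has a point over the completion of $E(T)$ at $P$. The completion of $E(T)$ at a rank one extension of $v$ also contains some $F_w$. By (P5), $H(E(T))\neq\emptyset$. Let $Y$ be given by Lemma \ref{smoothing}. By (P4), $Y(K)\neq\emptyset$, so $H(F)\neq\emptyset$.

\emph{(b) Suppose $v$ has a coarsening $v_1$ of rank one.} Then $v_1$ is Henselian. Each extension of $v_1$ to $F$ is a coarsening of an extension of $v$, and the two have the same completion. So (a) applies.

\emph{(c) Suppose $v$ has no coarsening of rank one.} Then every finite subset of its value group lies in a proper convex subgroup.

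Let $w$ extend $v$. By (P4), $H$ has a point over the Henselization $F^h_w$. Hence it has a point over $F[X]/(Q)$ for some monic irreducible $Q$ satisfying
$$Q\in\cO_w[X],\qquad w(Q(0))>0,\qquad w(Q'(0))=0.$$
These conditions on $w$ are open in the constructible topology, for which the set of extensions of $v$ is compact. So finitely many polynomials $Q$ suffice. After shrinking $U$, they define finite \'etale covers $U_1,\dots,U_r$ of $U$, with $U$-morphisms $U_i\to\fH$.

For a closed point $P\in U$, compose the order of vanishing at $P$ with the valuation of $K(P)$. This gives an extension of $v$ for which the completion of $F$ at $P$ is Henselian. Therefore
\begin{equation}\label{lifts}
\text{each closed point $P\in U$ lifts to a $K(P)$-point of some $U_i$.}
\end{equation}

At each of the finitely many points of $\PP^1_K\setminus U$, choose by (P4) a point of $H$ over the Henselization of $F$. Let $K_0\subseteq K$ be a finitely generated field over which all these data are defined: the admissible pair, $U$, $\fH$, the maps $U_i\to\fH$, each point of $\PP^1_K\setminus U$, and the chosen local points. We keep the same names for the descended objects.

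Let $w$ be the Gauss extension of $v$. Choose $h\in H(F_w)$, and affine coordinates on $H$ near $h$ defined over $K_0(T)$. The group $v(K_0^\times)$ has finite rank. So some proper convex subgroup contains both $v(K_0^\times)$ and the values of the non-zero coordinates of $h$. Let $\cO'$ be the valuation ring of the corresponding coarsening of $v$, and $E$ its residue field. The ring $\cO'$ is Henselian and contains $K_0$. Reducing $h$ at the corresponding coarsening of $w$ gives a point of $H(E(T))$.

The closed points of $\PP^1_E\setminus U_E$ satisfy (i). Let $\bar P$ be a closed point of $U_E$, and lift its monic equation to a monic $p\in\cO'[T]$. Then $\cO'[T]/(p)$ is a valuation ring with residue field $E(\bar P)$. Its fraction field is $K(P)$ for a closed point $P\in U_K$. By \eqref{lifts} and the finiteness of $U_i\to U$, some $U_i$ has a point over this valuation ring. So $\bar P$ satisfies (ii).

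Let $Y$ be given by Lemma \ref{smoothing}. Its $E$-point lifts to $\cO'$, so $Y(K)\neq\emptyset$ and $H(F)\neq\emptyset$.
\end{proof}

\section{Relative proper curves}\label{s3}

\begin{set}\label{setS}
Let $k$ be a complete ultrametric field, $S$ a good $k$-analytic space, and $C\to S$ a proper flat morphism. Then $C$ is good and $C\to S$ is boundaryless. Let $x\in S$ be a point such that $C_x$ is a curve without embedded points. Put $R=\cO_x$, with maximal ideal $\fm$ and residue field $\kappa$. Put $F_x=\varinjlim_Z\M(C_Z)$, where $Z$ runs over the affinoid neighborhoods of $x$ and $C_Z=C\times_SZ$.
\end{set}

Let $u\in C_x$. We call $g\in\cO_{C,u}$ a \emph{denominator} if it is a non-zero-divisor in $\cO_{C_x,u}$. By (P3), this means that $g$ is a non-zero-divisor modulo $\fm$. By flatness, $g$ is then a non-zero-divisor in $\cO_{C,u}$. Inverting the denominators gives the subring $\M_{C/S,u}$ of $\M_{C,u}$. The two rings are equal if $\fm=0$.

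The next result is proved in \cite[Section 5.1]{Meh2} for a strict regular base and a smooth geometrically connected fiber. We too construct a divisor that is ample on the fiber.

\begin{prop}\label{alg}
For some affinoid neighborhood $Z$ of $x$, the space $C_Z$ is the analytification of a projective flat $\cO(Z)$-scheme.
\end{prop}

\begin{proof}
Fix an irreducible component of $C_x$, and a rigid point $u_0$ on it at which $(C_x)_{\mathrm{red}}$ is regular. Embed an affinoid neighborhood of $u_0$ in $C$ into a polydisc. Some coordinate $\varphi$ is non-constant on $(C_x)_{\mathrm{red}}$ near $u_0$. There it defines an open map to $\Aff^{1,\mathrm{an}}_{\cH(x)}$ with finite fibers. Since $\kappa$ is dense in $\cH(x)$, every neighborhood of $\varphi(u_0)$ contains a rigid point that is algebraic over $\kappa$. So there are a monic $Q\in R[T]$ and a point $u\in C_x$ near $u_0$ such that $g=Q(\varphi)$ has an isolated zero at $u$ on $C_x$.

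As $C_x$ has no embedded points, $g$ is a denominator. By (P2), after shrinking $S$, a neighborhood of $u$ in $\{g=0\}$ is finite over $S$. It is therefore closed in $C$, and is an effective Cartier divisor. Let $D$ be the sum of these divisors over the components of $C_x$.

The proper curve $C_x$ is projective, and $D$ is ample on it. For $n$ large, $\mathcal L=\cO(nD)$ is very ample on $C_x$ and $H^1(C_x,\mathcal L)=0$. Over an affinoid neighborhood $Z$ of $x$, the cohomology of $\mathcal L$ is computed, compatibly with base change, by a finite complex of finite projective $\cO(Z)$-modules \cite[\S3.3]{Ber90}. Hence $H^0(C_Z,\mathcal L)$ spans $H^0(C_x,\mathcal L)$.

After shrinking $Z$, we get a proper morphism $C_Z\to\PP^{N,\mathrm{an}}_Z$ that is an embedding on $C_x$. By (P2), it has finite fibers after a further shrinking, so it is finite. By GAGA \cite[Annexe A]{Poi}, it is algebraic. Flatness descends along the faithfully flat analytification map.
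\end{proof}

Let $\cC$ be the base change of this scheme to $R$. By (P1), we are in Setting \ref{setR}. We use the rings $A$ and $A_P$ defined there.

\begin{lm}\label{local}
Let $u\in C_x$, and let $P$ be its image in $\cC_\kappa$.
\begin{enumerate}
\item If $P$ is a generic point, then $\M_{C/S,u}=\cO_{C,u}$.
\item If $P$ is closed, then $\widehat\cO_{C,u}=\widehat\cO_{\cC,P}$, and there are natural maps $A\to\M_{C/S,u}\to A_P$.
\end{enumerate}
Moreover, $A=A_x$.
\end{lm}

\begin{proof}
(1) Suppose a denominator $g$ vanishes at $u$. Then $u$ is an isolated zero of $g$ on $C_x$. By (P2), $\cO_{C,u}/(g)$ is finite over $R$. So $\kappa(P)$ is finite over $\kappa$, and $P$ is closed.

(2) Let $I$ be the ideal of $P$ in $\cC$. The subscheme defined by $I^n$ is finite over $R$, so it comes from a finite $\cO(Z)$-scheme for $Z$ small. By (P2), $\cO_{\cC,P}/I^n=\prod_{u'\mapsto P}\cO_{C,u'}/I^n$. The left side is local, so $u$ is the only point over $P$ and the completions agree. Being a non-zero-divisor modulo $\fm$ can be tested in this common completion, which gives the two maps.

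These maps embed $A$ into $A_x$. Conversely, let $h\in A_x$ be defined on $C_Z$. Its ideal of denominators $J$ is coherent. By GAGA, $J$ and the homomorphism $h\colon J\to\cO$ are algebraic. By (1), $J$ is the unit ideal at the generic points of $\cC_\kappa$. Hence $h\in A$.
\end{proof}

\section{The local-global principles}\label{s4}

\subsection{With respect to relative meromorphic functions}

\begin{thm}\label{main}
In Setting \ref{setS}, let $(G,H)$ be an admissible pair over $A_x$. The following are equivalent:
\begin{enumerate}
\item[(a)] $H(A_x)\neq\emptyset$;
\item[(b)] $H(\M_{C/S,u})\neq\emptyset$ for all $u\in C_x$;
\item[(c)] $H(A_P)\neq\emptyset$ for all closed points $P\in\cC_\kappa$, and $H(\cH(u))\neq\emptyset$ for all $u\in C_x$ lying over a generic point of $\cC_\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{local} gives (a)$\Rightarrow$(b)$\Rightarrow$(c). Assume (c). By Theorem \ref{patch}, it suffices to show that $H(F)\neq\emptyset$, where $F$ is the residue field of a generic point $\xi$ of $\cC_\kappa$.

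Each absolute value on $F$ extending that of $\kappa$ defines a point $u\in C_x$ over $\xi$, and its completion is $\cH(u)$. If $\kappa$ is trivially valued, the trivial absolute value gives $\cH(u)=F$, and we are done.

Otherwise we apply Theorem \ref{hens} to the Henselian field $\kappa$. It remains to consider a non-trivial valuation $w$ of $F$ that is trivial on $\kappa$. It is centered at a closed point $P$. The kernel of $\widehat\cO_{\cC_\kappa,P}\to F_w$ is a non-maximal prime of a one-dimensional ring, so it consists of zero-divisors. Hence $A_P$ maps to $F_w$, and $H(F_w)\neq\emptyset$.
\end{proof}

\begin{rem}\label{recover}
Suppose $\cO_x$ is a field and $C_x$ is normal and irreducible. Let a connected rational linear algebraic group $G$ act strongly transitively on any $F_x$-variety $H$. If $H(\M_{C,u})\neq\emptyset$ for all $u$, then $H$ has a point over $A_P$, which is a separable field extension of $F_x$. By Lemma \ref{pairs}(1), $(G,H_{\mathrm{red}})$ is admissible. So Theorem \ref{main} contains \cite[Theorem 7.10(1)]{Meh2}.
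\end{rem}

\subsection{With respect to all meromorphic functions}

\begin{cor}\label{quad}
In Setting \ref{setS}, suppose that $\operatorname{char}k\neq2$, that $\cO_x$ is regular, and that $C_x$ is smooth and connected. Let $q$ be a quadratic form of rank at least $3$ over $A_x$, with invertible determinant. Then $q$ is isotropic over $F_x$ if and only if it is isotropic over $\M_{C,u}$ for all $u\in C_x$.
\end{cor}

\begin{proof}
By the Cayley transform and Witt's theorem, $\mathrm{SO}(q)$ and the quadric of $q$ form an admissible pair. The ring $\M_{C/S,u}$ is regular local, contains $k$, and has an infinite residue field. Over such a ring, a quadratic space that is isotropic over the fraction field has a unimodular isotropic vector \cite[Theorem 1.1]{PP}. Now apply Theorem \ref{main}.
\end{proof}

\begin{thm}\label{generic}
Let $k$ be non-trivially valued of characteristic zero, and $S$ an integral $k$-affinoid space. Let $C\to S$ be the analytification of a smooth projective $\cO(S)$-curve $\fC$ with geometrically connected fibers. Let a connected rational linear algebraic group $G$ act strongly transitively on a variety $H$ over $\M(C)$. Then \eqref{LG} holds for all $x$ in a dense Zariski open subset of $S$.
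\end{thm}

\begin{proof}
By \cite[Appendix I]{Meh2}, $\M(C)$ is the function field of $\fC$. We may assume $H$ reduced and non-empty. Then $(G,H)$ is admissible by Lemma \ref{pairs}(1).

\emph{(a) The open subset.} Put $K=\Frac\cO(S)$. By Hironaka's theorem, there is a projective morphism $p\colon X\to\fC_K$, with $X$ regular, whose generic fiber contains $H$ as a dense open subset. Let $X^{\mathrm{sm}}$ be the smooth locus of $p$. By Lemma \ref{pairs}(3), there is a finite reduced subscheme $D\subset\fC_K$ with the following property:
\begin{itemize}
\item outside $D$, the map $p$ is smooth, and $(G,H)$ extends to an admissible pair $(\mathfrak G,\fH)$ with $\fH$ open and fiberwise dense in $X$.
\end{itemize}
By Hironaka's theorem again:
\begin{itemize}
\item $X^{\mathrm{sm}}\times_\fC D$ is open and fiberwise dense in a smooth proper $D$-scheme $Y$.
\end{itemize}
These data and properties extend over a dense regular open $S'\subseteq\Spec\cO(S)$, with $p$ projective and $D$ finite \'etale over $S'$.

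Let $x\in S$ lie over $S'$, and suppose $H(\M_{C,u})\neq\emptyset$ for all $u\in C_x$. We check condition (c) of Theorem \ref{main}. Fix $u$, and put $O=\cO_{C,u}$. This is a regular Henselian local ring with fraction field $\M_{C,u}$, and (P4) applies to its residue field $\kappa(u)$. We use the Lang--Nishimura lemma: a proper scheme over a regular local ring that has a point over the fraction field has a point over the residue field.

\emph{(b) Suppose $u$ does not lie over $D$.} By Lang--Nishimura, the fiber of $X$ at $u$ has a $\kappa(u)$-point. By (P4), so does the fiber of $\fH$. Hence $\fH(O)\neq\emptyset$. This gives the point over $\cH(u)$ or $A_P$ required at $u$.

\emph{(c) Suppose $u$ lies over $D$.} Then its image $P\in\cC_\kappa$ is closed. Let $z$ be a local equation of $D$. The ring $O/(z)$ is regular. The discrete valuation ring $O_{(z)}$ dominates the local ring of $\fC_K$ at a point of $D$, with the same uniformizer and with residue characteristic zero. This extension is therefore regular, and so the scheme $X\times_\fC\Spec O_{(z)}$ is regular.

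A point of $H(\M_{C,u})$ extends to a section of this scheme. The section lies in the smooth locus \cite[3.1, Proposition 2]{BLR}. Thus $Y$ has a point over $\Frac(O/(z))$, hence over $\kappa(u)$. By (P4), the fiber of $X^{\mathrm{sm}}$ at $u$ has a $\kappa(u)$-point.

By Lemma \ref{local}, $\widehat O/\fm\widehat O\cong\kappa(u)[[z]]$. The set $X^{\mathrm{sm}}(\kappa(u)[[z]])$ is non-empty and open in $X(\kappa(u)((z)))$. By (P4), it contains a point that lies generically in $\fH$. Lift this point to $X^{\mathrm{sm}}(\widehat O)$. Since $A_P$ is the localization of $\widehat O$ at $\fm\widehat O$, the lift gives a point of $H(A_P)$.

By Theorem \ref{main}, $H(A_x)\neq\emptyset$. In particular $H(F_x)\neq\emptyset$.
\end{proof}

\section{Counterexamples}\label{s5}

In this section $k$ is non-trivially valued. We work in Setting \ref{setS}, with $S$ normal and $C_x$ smooth and geometrically connected. Then $\cC$ is smooth over the normal domain $R$. By \cite[Appendix I]{Meh2} and passage to the limit, $F_x$ is the function field of $\cC$.

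A smooth quadric surface is the Weil restriction of a conic along a quadratic \'etale algebra. The unit group of the even Clifford algebra is rational, and it acts strongly transitively on the quadric. So such quadrics are among the varieties considered in \eqref{LG}, in every characteristic.

\begin{thm}\label{counter}
Suppose $\cO_x$ is not a field. There is a non-degenerate quadratic form of rank $4$ that is anisotropic over $F_x$ and isotropic over $\M_{C,u}$ for all $u\in C_x$. If $\dim\cO_x\geq2$, it can be chosen to be isotropic also over the Henselization of $F_x$ at every valuation dominating $\cO_x$.
\end{thm}

\begin{proof}
Let $\fp$ be a prime of $R$ of height one, and $t$ a uniformizer of $R_\fp$. Choose $\varpi\in R\setminus\fp$ with $|\varpi(x)|<1$. One can take $\varpi\in k^\times$; if $\dim R\geq2$, we take $\varpi\in\fm\setminus\fp$.

As $\kappa$ is infinite, $\cC_\kappa$ has two disjoint smooth hyperplane sections. Lifting them gives a finite flat morphism $f\colon\cC\to\PP^1_R$ such that $f^{-1}(0)$ and $f^{-1}(\infty)$ are \'etale over $R$. Put
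$$q=\big(X_1^2+X_1X_2+\varpi fX_2^2\big)+t\,\big(X_3^2+X_3X_4+\varpi f^{-1}X_4^2\big).$$
This form is non-degenerate, since $f$ is non-constant.

Let $u\in C_x$. One of $f$ and $f^{-1}$ lies in $\cO_{C,u}$ and has absolute value at most $1$ at $u$. So one of $c=\varpi f$ and $c=\varpi f^{-1}$ satisfies $|c(u)|<1$. By (P1), $X^2+X+c$ has a simple root in $\kappa(u)$, hence a root in $\cO_{C,u}$. Thus $q$ is isotropic over $\M_{C,u}$. Likewise, if $w$ is a valuation with $w(\varpi)>0$, then $w(c)>0$ for one of the two choices of $c$. So $q$ is isotropic over the Henselization at $w$.

The local ring of $\cC$ at the generic point of the fiber over $\fp$ is a discrete valuation ring with uniformizer $t$. Its residue field $L$ is the function field of that fiber. In $L$, both $\varpi f$ and $\varpi f^{-1}$ have a simple pole. Hence $X^2+X+c$ has no root in $L$ for either choice of $c$, and both binary forms have anisotropic reduction. The values of the first summand of $q$ at non-zero vectors therefore have even valuation, and those of the second have odd valuation. So $q$ is anisotropic.
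\end{proof}

If $\dim\cO_x\leq1$, then $\Frac\cO_x$ is Henselian, and Theorem \ref{hens} gives a principle for the completions of $F_x$. We end by showing that in dimension two even the set of all valuations can be insufficient. The method is to find an unramified class that vanishes on all residue fields, as in \cite{AS}.

\begin{prop}\label{allval}
Let $k$ be algebraically closed with $\operatorname{char}k\neq2$, and let $x$ be the origin of $S=\Aff^{2,\mathrm{an}}_k$. There is an elliptic curve $E/k$ such that, for $C=E^{\mathrm{an}}\times S$, some smooth quadric surface over $F_x$ has no rational point, but has a point over the Henselization at every non-trivial valuation.
\end{prop}

\begin{proof}
Let $s,t$ be the coordinates and $K=\Frac R$. Put
$$f=\frac{t}{s+t},\qquad a=1+sf,\qquad b=1+s/f,\qquad K'=K(\sqrt{ab}).$$
Each of $a$, $b$, $ab$ has a simple pole on $\Spec R$. So $K'/K$ is quadratic, and the class $\psi=(a)=(b)\in H^1(K',\mathbb Z/2)$ is non-zero.

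Let $X$ be a projective resolution of the normalization of $\Spec R$ in $K'$. At any valuation whose ring contains $R$, one of $a,b$ is a unit. Indeed, by symmetry we may suppose $f$ integral, and then $a\equiv0$ implies $b\equiv1-s^2$. By purity, $\psi$ comes from an \'etale double cover of $X$.

Choose $E$ so that no component of the closed fiber of $X$ dominates a curve isogenous to $E$. This excludes only finitely many isogeny classes. Let $e\in E(k)$ have order $2$, and let $\chi\in H^1(E,\mu_2)$ be the corresponding class. Put
$$\alpha=\psi\cup\chi\in H^2(X\times_kE,\mu_2).$$
It defines a quaternion algebra over $F'=K'(E)$. We show that this algebra is non-split, and that it splits over every Henselization of $F'$. The Weil restriction of its conic to $F_x=K(E)$ is then the required quadric.

\emph{(a) The algebra is non-split.} The group $\operatorname{Br}(E_{K'})$ embeds in $\operatorname{Br}(F')$ and maps to $H^1(K',E)$. The image of $\alpha$ there is the image of $\psi$ under $H^1(K',\langle e\rangle)\to H^1(K',E)$. Suppose it vanishes. Then $\psi$ is the pullback of the double cover $E\to E'=E/\langle e\rangle$ along a point $g\in E'(K')$. After blowing up closed points of $X$, which adds only rational curves, $g$ is a morphism $X\to E'$. By the choice of $E$, it contracts the connected closed fiber of $X$. So $\psi$ is trivial on that fiber, hence on $X$ by proper base change. This is a contradiction.

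\emph{(b) Valuations whose ring contains $R$.} Let $w$ be such a valuation, and $y$ its center on $X\times_kE$. If $y$ lies in the closed fiber, then $w(s)>0$. In that case $a$ or $b$ is a square in the Henselization.

Otherwise let $Y$ be the closure of $y$. It is proper over $R$ of dimension at most $2$, and its closed fiber $Y_k$ has dimension at most $1$. By proper base change,
$$H^2(Y,\mu_2)=H^2(Y_k,\mu_2)=\operatorname{Pic}(Y_k)/2.$$
The map $\operatorname{Pic}Y\to\operatorname{Pic}Y_k$ is onto \cite[21.9.12]{EGA}. So $\alpha|_Y$ is the class of a line bundle, and it vanishes at $y$. Hence $\alpha$ vanishes over the residue field of $w$, and over the Henselization.

\emph{(c) Other valuations.} If $w$ has a non-trivial coarsening whose ring contains $R$, apply (b) to that coarsening. Its Henselization is contained in that of $w$. If there is no such coarsening, then $w$ is unbounded below on $R$. Choose $r\in R$ with $ar^2\in\fm$ and $w(4ar^2)<0$. Then $1+ar^2$ is a square in $R$, and $1+(ar^2)^{-1}$ is a square in the Henselization. So $a$ is a square there, and the algebra splits.
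\end{proof}

\end{document}
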